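# The Green correspondence for general linear and orthosymplectic supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the normalizer of a Sylow subgroup of a complex quasireductive supergroup $G$. We prove that restriction from $G$ to $K$ is always fully faithful on semisimplifications. This removes a hypothesis from a theorem of Entova-Aizenbud, Serganova and Sherman. For $GL(m|n)$ and $OSp(m|2n)$ of arbitrary defect, we determine the essential image by an explicit linear condition at one transposition. We deduce this from a bijective Green correspondence, which also covers modules of superdimension zero.

## 1. Introduction

Supergroups are affine algebraic over $\mathbb C$. A supergroup $G$ is *quasireductive* if the identity component of $G_{\bar0}$ is reductive. Modules are rational, and $\operatorname{Rep}G$ denotes the finite-dimensional ones, with even morphisms.

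A quasireductive subgroup $H\subset G$ is *splitting* if there is a $G$-map $\int:\mathbb C[G/H]\to\mathbb C$ with $\int1=1$. A *Sylow subgroup* is a minimal splitting subgroup. We use the following facts from [SSV].

- For quasireductive $H\subset H'\subset G$, the subgroup $H$ is splitting in $G$ if and only if both inclusions are splitting.
- Sylow subgroups are connected and conjugate.
- A Sylow subgroup is determined by its even part [SSV, Cor. 9.10], so its normalizer is quasireductive.

Let $\overline{\operatorname{Rep}G}$ be the quotient of $\operatorname{Rep}G$ by the negligible morphisms, that is, those $f$ with $\operatorname{str}(fg)=0$ for all $g$. It is semisimple, and its simple objects are the indecomposables of nonzero superdimension. For splitting $H$, restriction induces a faithful tensor functor
$$\overline{\operatorname{Res}}:\overline{\operatorname{Rep}G}\to\overline{\operatorname{Rep}H}$$
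[ESS, §2.3]. Call the pair $(G,H)$ *full* if this functor is full.

### Previous results

Let $S$ be a Sylow subgroup and $K=N_G(S)$. For finite groups in characteristic $p$, Green's correspondence [G] makes the analogous functor an equivalence [EO, §4]. For supergroups, the best results I know are those of Entova-Aizenbud, Serganova and Sherman [ESS]:

1. The pair $(G,K)$ is full if $\mathfrak g/Z(\mathfrak g)$ has no ideal isomorphic to $\mathfrak{psq}(n)$ with $n\ge3$.
2. For basic classical $G$ of defect one, restriction gives an equivalence between the stable categories of $G$ and of a quotient of $K$ by a finite group.
3. For $GL(n|n)$, the nontrivial irreducible representations of the symmetric group $K/K^\circ$ are not in the essential image.

Describing the essential image is Question 3 of [ESS, §4.4]. Earlier, Heidersdorf [H] computed $\overline{\operatorname{Rep}GL(m|1)}$, and Heidersdorf and Weissauer [HW] studied the part of $\overline{\operatorname{Rep}GL(m|n)}$ generated by simple modules.

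### New results

**Theorem A.** *For every quasireductive $G$ and every quasireductive subgroup $H\supseteq N_G(S)$, the pair $(G,H)$ is full.*

For the second theorem, let $G=GL(m|n)$ or $OSp(m|2n)$. Its defect is $d=\min(m,n)$ or $d=\min(\lfloor m/2\rfloor,n)$, respectively. Decompose the defining module as
$$E=E_0\oplus\bigoplus_{i=1}^dE_i,\qquad\text{respectively}\qquad E=E_0\oplus\bigoplus_{i=1}^d(E_i\oplus E_{-i}).$$
Here $E_i=\mathbb C^{1|1}$ for $i>0$. In the second case $E_i$ and $E_{-i}$ are dual isotropic subspaces, and $GL(E_i)\subset G$ acts on both. Write $G(E_0)$ for $GL(E_0)$ or $OSp(E_0)$; it is linearly reductive.

Put $S_k=\prod_{i=1}^kSL(E_i)$. Then $S=S_d$ is a Sylow subgroup ([SSV], [ESS, §4.1]). Its even part $T$ is a central torus of $S$. The group $K=N_G(S)=N_G(T)$ permutes the $E_i$ with $i\neq0$, and contains
$$L=C_G(T)=G(E_0)\times\prod_{i=1}^dGL(E_i)$$
with finite index.

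Let $a_i=e_{12}$ and $b_i=e_{21}$ be the odd matrix units of $\mathfrak{sl}(E_i)$, and let $c_i=[a_i,b_i]$. For $d\ge2$, let $s\in GL(E_1\oplus E_2)\cap K$ be the transposition of $E_1$ and $E_2$.

**Definition.** A module $V\in\operatorname{Rep}K$ is *admissible* if there are odd operators $h_a,h_b$ on $V$, supercommuting with $a_i,b_i$ for all $i\ge3$, such that
$$[a_1+a_2,\,h_a]=1-s=[b_1+b_2,\,h_b].\tag{1}$$
For $d\le1$ every module is admissible. Admissible modules form a full subcategory $\operatorname{Rep}^{\rm adm}K$.

For $H=G$ or $K$, let $\mathcal P_H$ be the ideal of morphisms in $\operatorname{Rep}H$ that factor through a module induced from $S_{d-1}$. A module is *$S_{d-1}$-projective* if it is a summand of such an induced module.

**Theorem B.** *Let $G=GL(m|n)$ or $OSp(m|2n)$ have defect $d\ge1$.*

1. *A module $V\in\operatorname{Rep}K$ is a direct summand of the restriction of some $W\in\operatorname{Rep}G$ if and only if it is admissible.*
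2. *Restriction induces an equivalence $\operatorname{Rep}G/\mathcal P_G\simeq\operatorname{Rep}^{\rm adm}K/\mathcal P_K$.*
3. *There is a bijection $W\leftrightarrow V$ between the isomorphism classes of indecomposables that are not $S_{d-1}$-projective in $\operatorname{Rep}G$ and in $\operatorname{Rep}^{\rm adm}K$. Under it, $\operatorname{Res}W\cong V\oplus V'$ with $V'$ an $S_{d-1}$-projective module, and $W$ is a summand of $\operatorname{Ind}_K^GV$.*
4. *The bijection preserves superdimension. The simple objects in the essential image of $\overline{\operatorname{Res}}$ are exactly the admissible indecomposables of nonzero superdimension.*

The theorem extends to $SOSp(m|2n)$ (Remark 7.2). For $d=1$, part (2) is an equivalence of stable categories. A module with trivial $S$-action is admissible exactly when $s$ acts trivially, which recovers the obstruction found in [ESS]. In §8 we use Theorem B to answer Question 1 of [ESS, §4.4] negatively. We do not determine the essential image for $P(n)$ or $Q(n)$.

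The main step is a substitute for the Mackey formula (Theorem 6.2). We extend invariant sections from the base point of $G/K$ across the orbits of Levi subgroups, one orbit at a time. Condition (1) makes the obstruction vanish at each step. It is analogous to the reflection criterion for descent in [L].

## 2. Duflo–Serganova cohomology

Let $\Bbbk\supseteq\mathbb C$ be algebraically closed. For an odd operator $x$ on a $\Bbbk$-superspace $U$ with $x^2$ semisimple, let $DS_xU$ be the cohomology of $x$ on $\ker x^2$. The words *acyclic* and *quasi-isomorphism* refer to this functor. It has long exact sequences and commutes with tensor products. If $[x,\eta]=1$ for some odd operator $\eta$, then $U$ is acyclic.

A *zero* of an odd vector field $x$ is a closed point at which all functions $x\psi$ vanish. The next lemma is a variant of the localization theorem of [SS].

**Lemma 2.1.** *Let a torus $T$ and a $T$-invariant odd vector field $x$, with $x^2\in\operatorname{Lie}T$, act on affine supervarieties $\Omega,X$ and on a vector bundle $\mathcal V$ over $X$. Let $\pi:\Omega\to X$ be equivariant, étale, and bijective on zeros of $x$. Then $\Gamma(X,\mathcal V)\to\Gamma(\Omega,\pi^*\mathcal V)$ is a quasi-isomorphism.*

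*Proof.* Put $A=\Bbbk[X]$, $B=\Bbbk[\Omega]$ and $R=\Gamma(X,\mathcal V)$. Choose odd $T$-eigenfunctions $\psi_1,\dots,\psi_r$ such that the $f_i=x\psi_i$ cut out the set of zeros. Since $xf_i\in\Bbbk\psi_i$, we have $x(\psi_i/f_i)=1$. Hence all terms but the first of the extended Čech complex
$$C=\Big[R\to\bigoplus_i R[f_i^{-1}]\to\bigoplus_{i<j} R[(f_if_j)^{-1}]\to\cdots\Big]$$
are acyclic. So its total complex, with differential $\delta\pm x$ on $\ker x^2$, computes $DS_xR$. Likewise $B\otimes_AC$ computes $DS_x(B\otimes_AR)$.

Let $\mathfrak f=(f_1,\dots,f_r)$. Each map $A/\mathfrak f^k\to B/\mathfrak f^kB$ is étale and bijective on closed points, hence an isomorphism. The $\delta$-cohomology of $C$ is $\mathfrak f$-power torsion, and $B$ is flat over $A$. So $C\to B\otimes_AC$ is an isomorphism on $\delta$-cohomology. The Čech degree is bounded, so it is also an isomorphism on total cohomology. ∎

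Taking $\Omega=\emptyset$ shows that $\Bbbk[X]$ is acyclic if $x$ has no zeros.

**Corollary 2.2.** *Suppose also that $X$ is smooth, that the set $Z$ of zeros is finite, and that $x^2$ is invertible on the cotangent space at each zero. Then evaluation gives $DS_x\Bbbk[X]\cong\Bbbk^Z$.*

*Proof.* Each $p\in Z$ is fixed by $T$. Lift the odd cotangent space at $p$ to a $T$-stable space $Q_{\bar1}$ of functions, and put $Q=Q_{\bar1}\oplus xQ_{\bar1}$. The equivariant map $X\to\operatorname{Spec}\operatorname{Sym}Q$ is étale at $p$. Invariant functions separate disjoint closed $T$-stable sets. So the map is étale on some $T$-stable affine neighbourhood $\Omega_p$ of $p$ containing no other zero.

Apply Lemma 2.1 to $\bigsqcup_p\Omega_p\to X$ and to each $\Omega_p\to\operatorname{Spec}\operatorname{Sym}Q$. Since $Q$ is acyclic, $DS_x\operatorname{Sym}Q=\Bbbk$. ∎

We also need an infinite-dimensional form of Dade's lemma; compare [BCR].

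**Lemma 2.3.** *Let $U$ be a module over $S=SL(1|1)^d$. Suppose that $DS_x(U\otimes\Bbbk)=0$ for all $\Bbbk$ and all nonzero $x\in\mathfrak s_{\bar1}\otimes\Bbbk$. Then $U$ is injective.*

*Proof.* We may assume that $T$ acts by one character $\chi$. Let $\mathfrak w$ be spanned by the $a_i,b_i$ with $\chi(c_i)=0$. The $S$-modules of weight $\chi$ are the modules over the tensor product of $\Lambda=\Lambda(\mathfrak w)$ with a matrix superalgebra. So it suffices to show that $\operatorname{Ext}^1_\Lambda(\mathbb C,U)=0$.

Choose a basis $w_1,\dots,w_r$ of $\mathfrak w$. The Ext groups are the cohomology of $C=\mathbb C[\xi_1,\dots,\xi_r]\otimes U$, with differential $\sum\xi_k\otimes w_k$. By hypothesis, the fibre of $C$ at every prime other than $(\xi_1,\dots,\xi_r)$ is acyclic.

Let $R=\mathbb C[\xi][\xi_k^{-1}]$, and suppose that $\mathfrak p$ is maximal among primes of $R$ with $H(C\otimes R/\mathfrak p)\ne0$. For $f\notin\mathfrak p$, the module $R/(\mathfrak p,f)$ has a finite filtration with quotients $R/\mathfrak q$, where $\mathfrak q\supsetneq\mathfrak p$. Hence $f$ acts bijectively on $H(C\otimes R/\mathfrak p)$. This group is therefore the cohomology of the fibre at $\mathfrak p$, a contradiction.

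Thus every $C[\xi_k^{-1}]$ is acyclic. Tensoring with the extended Čech complex of $\xi_1,\dots,\xi_r$ shows that $C$ is quasi-isomorphic to
$$\big((\xi_1\cdots\xi_r)^{-1}\mathbb C[\xi_1^{-1},\dots,\xi_r^{-1}]\otimes U\big)[-r],$$
which lies in degrees $\le0$. ∎

## 3. Proof of Theorem A

In this section $G$ is any quasireductive supergroup.

**Lemma 3.1.** *Let $H\subset G$ be splitting, with retraction $\int$. Then $(G,H)$ is full if and only if*
$$\textstyle\int\phi=\phi(1)\quad\text{for all even }\phi\in\mathbb C[G/H]^H.\tag{2}$$

*Proof.* By rigidity, fullness means the following. For $W\in\operatorname{Rep}G$ and even $v\in W^H$, there is an even $\tilde v\in W^G$ such that $\xi(\tilde v)=\xi(v)$ for all $\xi\in\operatorname{Hom}_H(W,\mathbb C)$.

Given (2), take $\tilde v=\int gv$ and apply (2) to $\phi(g)=\xi(gv)$. Conversely, take $v=\phi$ in a finite-dimensional submodule $W\subset\mathbb C[G/H]$. Then $\tilde v$ is a constant. Taking $\xi$ to be $\int$, and then evaluation at $1$, gives (2). ∎

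**Proposition 3.2.** *Let $I$ be connected with Lie superalgebra $\mathfrak i=\bigoplus_j\mathfrak{psq}(n_j)$, where all $n_j\ge3$. Then $(I,H)$ is full for every splitting subgroup $H$.*

*Proof.* Let $\mathfrak c$ be the diagonal Cartan subalgebra, and $T$ the maximal torus with Lie algebra $\mathfrak c_{\bar0}$. Then $\mathfrak i^T=\mathfrak c$. In each summand, an element of $\mathfrak c_{\bar1}$ is a vector $(x_k)$ with sum zero, and its square is $(x_k^2)$ modulo scalars.

Call $x\in\mathfrak c_{\bar1}$ *generic* if $\chi(x^2)\ne0$ for all nonzero characters $\chi$ of $T$. Each $\chi$ excludes a proper quadric. Indeed, if $\sum\chi_kx_k^2$ vanishes on all vectors $e_k-e_l$, then $\chi_k+\chi_l=0$ for $k\ne l$, which forces $\chi=0$ since $n_j\ge3$. There are countably many characters, so the generic elements are not covered by finitely many proper subspaces.

*The subgroup $H$ contains a Cartan subalgebra.* A generic $x$ has a zero $gH$ on $I/H$, since otherwise $1=x\psi$ for some $\psi$, and $\int1=0$. At such a zero, $\operatorname{Ad}(g^{-1})x\in\mathfrak h$, so $g^{-1}Tg\subset H$. After conjugating $H$, assume $T\subset H$. By conjugacy of maximal tori in $H_{\bar0}$, every zero of a generic element is $wH$ with $w\in N_{I_{\bar0}}(T)$. So the finitely many subspaces $\mathfrak c_{\bar1}\cap\operatorname{Ad}(w)\mathfrak h$ cover the generic elements. Hence $\mathfrak c\subset\mathfrak h$.

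*Invariant functions are constant on $N_{I_{\bar0}}(T)$.* Write an even $H$-invariant function as $\phi(g)=\xi(gv)$, with $v$ and $\xi$ both $H$-invariant. Let $R$ be the rank-one subgroup of $I_{\bar0}$ attached to indices $k,l$ in one summand. Since $n_j\ge3$, there is $y\in\mathfrak c_{\bar1}$ with $y_k=y_l=1$. Then $R$ fixes $y$, and every $z\in\operatorname{Lie}R$ has the form $[y,y']$ with $y'$ odd.

For $g\in R$ and $w\in N_{I_{\bar0}}(T)$, the element $y$ kills both $gwv$ and $\xi$. Therefore
$$\xi(zgwv)=\xi\big((yy'+y'y)gwv\big)=0.$$
So $\phi$ is constant on $Rw$. The groups $R$ contain representatives of all reflections, so $\phi$ is constant on $N_{I_{\bar0}}(T)$.

Now fix a generic $x$. It has finitely many zeros $wH$, and $x^2$ is invertible on each tangent space $\mathfrak i/\operatorname{Ad}(w)\mathfrak h$. The function $\phi-\phi(1)$ is killed by $x$ and vanishes at these zeros. By Corollary 2.2 it equals $x\psi$ for some $\psi$, so its integral is zero. This proves (2). ∎

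**Lemma 3.3 (Frattini argument).** *Let $I$ be a closed normal subgroup of $G$. Then $SI/I$ is a Sylow subgroup of $G/I$, with normalizer $KI/I$.*

*Proof.* The subgroup $P=SI$ is splitting in $G$, so $P/I$ is splitting in $G/I$. It is minimal, because the preimage in $S$ of a splitting subgroup of $P/I$ is splitting in $S$.

Let $H\supseteq KI$ be the preimage of the normalizer of $P/I$. It is quasireductive. Conjugacy of Sylow subgroups of $P$ gives $H(\mathbb C)=K(\mathbb C)I(\mathbb C)$. It remains to show that $\mathfrak h_{\bar1}\subset\mathfrak k+\mathfrak p$.

Since $P$ is normal and splitting in $H$, the group $H/P$ is linearly reductive. By the classification of such groups [W], $\mathfrak h/\mathfrak p$ is a direct sum of a reductive Lie algebra and algebras $\mathfrak{osp}(1|2r)$. Choose an $\mathfrak h_{\bar0}$-stable graded complement to $\mathfrak p$. Let $\mathfrak o$ be its part corresponding to one summand $\mathfrak{osp}(1|2r)$.

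Then $[\mathfrak p_{\bar0},\mathfrak o]=0$, and $\mathfrak o_{\bar0}$ is a simple ideal of $\mathfrak h_{\bar0}$. The space $[\mathfrak o_{\bar1},\mathfrak o_{\bar1}]$ is a nonzero quotient of $\operatorname{Sym}^2\mathbb C^{2r}\cong\mathfrak o_{\bar0}$, so it equals $\mathfrak o_{\bar0}$. Thus $\mathfrak o$ is a perfect subalgebra generated by its odd part. It acts trivially on $\mathfrak p_{\bar0}$ and on the purely odd module $\mathfrak p/\mathfrak p_{\bar0}$, hence on $\mathfrak p$. So $\mathfrak o$ centralizes $S$ and lies in $\mathfrak k$. ∎

*Proof of Theorem A.* The functor $\overline{\operatorname{Rep}H}\to\overline{\operatorname{Rep}K}$ is faithful, so it suffices to treat $H=K$. We use induction on the total dimension of $G$. Condition (2) is unchanged if both groups of a pair are divided by a common normal subgroup.

The kernel of the adjoint representation lies in $K$. By Lemma 3.3 and induction, we may therefore assume $Z(\mathfrak g)=0$. Let $\mathfrak i$ be the sum of all ideals isomorphic to some $\mathfrak{psq}(n)$ with $n\ge3$. If $\mathfrak i=0$, apply result 1 of [ESS] quoted in the introduction.

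Otherwise $\mathfrak i$ integrates to a connected closed normal subgroup $I$, since $\mathfrak i_{\bar0}$ is semisimple. The pair $(G,KI)$ is full by Lemma 3.3 and induction. Since $KI/K=I/(I\cap K)$, the subgroup $I\cap K$ is splitting in $I$. Proposition 3.2 gives (2) on this space for all $(I\cap K)$-invariant functions, and so for all $K$-invariant ones. Thus $(KI,K)$ is full, and hence so is $(G,K)$. ∎

## 4. Admissible modules and Levi orbits

From now on we use the notation of Theorem B.

**Lemma 4.1.** *Summands of restrictions of finite-dimensional $G$-modules are admissible. For any admissible module, $h_a,h_b$ can be chosen to commute with the subgroup $K''\subset K$ that acts trivially on $E_1,E_2$ (and on $E_{-1},E_{-2}$).*

*Proof.* Write $E_1\oplus E_2=\mathbb C^{1|1}\otimes\mathbb C^2$. Let $p=1\otimes p_0\in\mathfrak{gl}(E_1\oplus E_2)$ be the projector onto the $(-1)$-eigenspace of $s$. Then
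$$[a_1+a_2,\ e_{21}\otimes p_0]=p=[b_1+b_2,\ e_{12}\otimes p_0].$$
On a finite-dimensional $G$-module, $p$ is semisimple with integer eigenvalues, and $s=(-1)^p$. So $1-s=pf(p)$ for a polynomial $f$. Take $h_a=(e_{21}\otimes p_0)f(p)$ and $h_b=(e_{12}\otimes p_0)f(p)$. Composing with the inclusion and projection of a summand preserves (1).

For the second claim, $K''/\prod_{i\ge3}SL(E_i)$ is linearly reductive, so we can average $h_a,h_b$ over it. ∎

Any two ordered pairs $(E_i,E_j)$ with $0<|i|,|j|$ and $|i|\ne|j|$, equipped with homogeneous bases, are conjugate under $K$. So (1) and Lemma 4.1 hold for every such pair.

Let $\mathcal L$ be the finite set of centralizers $M=C_G(T')$ of subtori $T'\subseteq T$. It is closed under intersection, with least element $L$ and greatest element $G$. The weight decomposition of $E$ under $T'$ gives
$$M=G^0\times G^1\times\dots\times G^r.\tag{3}$$
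Here $G^0=G(E^{T'})$, and the other factors are groups $GL(k|k)$. Each factor is of the kind under consideration, possibly of defect zero. Its Sylow subgroup is $S^j=S\cap G^j$, with normalizer $K^j=K\cap G^j$. We have $S=\prod S^j$ and $K\cap M=\prod K^j$. The members of $\mathcal L$ contained in $M$ are the products of members of the sets $\mathcal L(G^j)$. Lemma 4.1 gives:

(†) *An admissible $K$-module is admissible over each $K^j$, with operators $h_a,h_b$ commuting with all $K^l$ for $l\ne j$.*

Put $X=G/K$. A point $p=gK$ is a decomposition $E=\bigoplus_i gE_i$ in which the summands with $i\ne0$ are unordered. Equivalently, it is the torus $T(p)=gTg^{-1}$.

Let $X_M=M/(K\cap M)\subset X$. The algebra $\mathfrak m=\mathfrak g^{T'}$ surjects onto every tangent space of the smooth fixed locus $X^{T'}$. So all $M$-orbits in $X^{T'}$ are open, and $X_M$ is open and closed in $X^{T'}$. On points,
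$$X_M=\{p: T'\subseteq T(p)\}.\tag{4}$$
Indeed, if $T'\subseteq T(p)$, then $p$ refines the $T'$-weight decomposition, with $gE_0$ in weight zero. Each $G^j$ is transitive on the resulting decompositions of its defining module. By (4), the underlying set of $X_{M\cap M'}$ is $X_M\cap X_{M'}$.

For $V\in\operatorname{Rep}K$, let $\mathcal V$ be the associated bundle on $X$, and put
$$\Gamma_M(V)=\Gamma(X_M,\mathcal V)=(\mathbb C[M]\otimes V)^{K\cap M}.$$
Thus $\Gamma_G(V)=\operatorname{Ind}_K^GV$ and $\Gamma_L(V)=V$.

**Lemma 4.2.** *Let $M_1,\dots,M_q$ be the members of $\mathcal L$ properly contained in $M$. The complex of restriction maps*
$$\Gamma_M(V)\to\bigoplus_i\Gamma_{M_i}(V)\to\bigoplus_{i<j}\Gamma_{M_i\cap M_j}(V)\to\cdots\tag{5}$$
*is exact except at its first term.*

*Proof.* Since $X_M$ is affine and $\mathcal V$ is locally free, we may take $V=\mathbb C$ and pass to the completion at a point $p$. Choose formal coordinates that are eigenvectors for the stabilizer of $p$ in $T$. Each $X_{M_i}$ through $p$ is locally the fixed locus of a subtorus, so it is a coordinate subspace. By (4), the other nonzero terms correspond exactly to the intersections of these subspaces.

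The complex is now a product of complexes indexed by monomials. The factor for a monomial is the augmented cochain complex of the simplex on those $i$ for which it is nonzero on $X_{M_i}$. This is exact unless there is no such $i$, in which case only the first term is present. ∎

## 5. Localization and injectivity

In the next two lemmas we extend scalars to $\Bbbk$ and fix $x=\sum_i(\alpha_ia_i+\beta_ib_i)\ne0$.

Regard $E$ as a $\Bbbk[x]$-supermodule. Choose an $E_i$ on which $x\neq0$, and let $C$ be its isomorphism class. It is indecomposable. Also $C\not\cong C^*$: duality changes the sign of the scalar $x^2$, and when $x^2=0$ it changes the parity of $\ker x$. Define:

- $F_1$ to be the sum of the $E_i$ of class $C$;
- $F_{-1}$ to be the sum of those of class $C^*$ in the orthosymplectic case, and $0$ in the general linear case;
- $F_0$ to be the sum of the remaining summands, including $E_0$.

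Let $\gamma$ be the cocharacter of $T$ with weight $\epsilon$ on $F_\epsilon$.

**Lemma 5.1.** *For $M\in\mathcal L$, $M'=M\cap C_G(\gamma)$ and $V\in\operatorname{Rep}K$, the restriction $\Gamma_M(V)\to\Gamma_{M'}(V)$ is a quasi-isomorphism for $x$.*

*Proof.* Write $M=C_G(T')$. Let $N^\pm\subset M$ be the unipotent subgroups with positive and negative $\gamma$-weights. Consider
$$\pi:\Omega=N^-\times N^+\times X_{M'}\to X_M,\qquad(n_-,n_+,p')\mapsto n_-n_+p'.$$
This map is $S$-equivariant, with $S$ acting on $N^\pm$ by conjugation. It is étale, because $N^-N^+M'$ is open in $M$ and $K\cap M'$ has finite index in $K\cap M$. As $S$-modules,
$$\Gamma(\Omega,\pi^*\mathcal V)=\Bbbk[N^-]\otimes\Bbbk[N^+]\otimes\Gamma_{M'}(V).$$

The element $d\gamma\in\operatorname{Lie}T$ is a combination of those $c_i$ with $(\alpha_i,\beta_i)\ne0$. Hence $d\gamma=[x,y]$ for some $y\in\mathfrak s_{\bar1}$. It acts invertibly on the augmentation ideal of each of $\Bbbk[N^+]$ and $\Bbbk[N^-]$, so these ideals are acyclic. By Lemma 2.1, it remains to show that $\pi$ is bijective on zeros.

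A zero $p=gK\in X_M$ is a decomposition into $x$-stable summands. On $gE_0$ we have $x=0$, since nonzero odd elements of $\mathfrak{osp}(1|2r)$ have nonzero nilpotent square. Define $F_\epsilon(p)$ and a cocharacter $\gamma_p$ of $T(p)$ from this decomposition, using the same class $C$. By Krull–Schmidt, some even automorphism $h$ of the $\Bbbk[x]$-module $E$ takes each $F_\epsilon$ to $F_\epsilon(p)$.

Distinct $F_\epsilon$ have no common indecomposable summand. So the off-diagonal blocks of the algebra of even $\Bbbk[x]$-endomorphisms of $E$ lie in its radical. Gaussian elimination in this algebra gives $h=n_-n_+l$, where $n_\pm$ are block unitriangular and commute with $x$, and $l$ is block diagonal.

The pair $(n_-,n_+)$ is the unique block unitriangular pair in $GL(E)_{\bar0}$ whose product conjugates $\gamma$ to $\gamma_p$. Both cocharacters are fixed by conjugation by $T'$. In the orthosymplectic case they are also fixed by the involution defining $G_{\bar0}$. Uniqueness therefore gives $n_\pm\in N^\pm$. By (4), $p'=(n_-n_+)^{-1}p$ lies in $X_{M'}$. So $(n_-,n_+,p')$ is a zero over $p$.

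Conversely, let $(n_-,n_+,p')$ be any zero over $p$. The $x$-stable decomposition $p'$ refines $\bigoplus F_\epsilon$, so $F_\epsilon(p')=F_\epsilon$ by Krull–Schmidt. Since $n_\pm$ commute with $x$, we get $n_-n_+F_\epsilon=F_\epsilon(p)$. This determines $n_\pm$, and then $p'$. ∎

The subgroup $C_G(\gamma)$ is proper unless $G=GL(d|d)$ and all $E_i$ have class $C$. In that case all $\alpha_i$ are nonzero or all $\beta_i$ are nonzero. This is where admissibility is needed. The reduction to de Rham cohomology below follows the idea of [Sh] and [SS].

**Lemma 5.2.** *Let $G=GL(d|d)$, and suppose that all $\alpha_i\ne0$ or all $\beta_i\ne0$. For admissible $V$ and $M\in\mathcal L$, evaluation $\Gamma_M(V)\to V$ is a quasi-isomorphism for $x$.*

*Proof.* By symmetry, assume that all $\alpha_i\ne0$. Conjugating by a diagonal matrix, we may take $x=u+\sum\beta_ib_i$, where $u=\sum a_i$.

Grade everything by $\operatorname{diag}(1_d,0_d)$, so that $a_i$ has degree $1$ and $b_i$ has degree $-1$. This element is central in $\mathfrak g_{\bar0}$, so the sheaf $\mathcal V$ is graded, with finitely many degrees. Filter by degree each $T$-weight space on which $x^2=0$. This reduces the lemma to $x=u$.

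For $u$, our sheaves are bounded complexes whose terms have no higher cohomology. So acyclicity of their global sections follows from acyclicity of their stalks.

*Step 1: restriction to a subvariety.* Let $P\subset M$ be the subgroup of matrices $\left(\begin{smallmatrix}A&0\\B&A\end{smallmatrix}\right)$. It is the odd tangent group of $P_{\bar0}=\prod GL(k_j)$. It is normalized by $u$, which acts as the de Rham differential. Hence $Y=P/(K\cap P)$ is the odd tangent bundle of
$$Y_0=\prod_j GL(k_j)/N_j,$$
where $N_j$ is the group of monomial matrices. The cohomology of $GL(k)/N$ consists of the Weyl group invariants in the cohomology of the flag variety. Therefore $DS_u\Bbbk[Y]=\Bbbk$.

The zero set of $u$ in $X_M$ is $Y_0$, since in a $u$-stable decomposition the even lines are the images of the odd lines. Outside $Y_0$ the stalks of $\mathcal V$ are acyclic, as in Lemma 2.1.

The normal space to $Y$ at the base point is $\mathfrak m/(\mathfrak p+\mathfrak l)$. The operator $u$ maps its even part isomorphically onto its odd part, because $[u,\operatorname{diag}(A,D)]$ has upper right block $D-A$. By $P_{\bar0}$-homogeneity this holds at all points of $Y$. So the ideal of $Y$ is locally generated by odd functions $\psi_k$ and even functions $f_k=u\psi_k$, which together form part of a system of local parameters.

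Suppose $f=u\psi$ is a nonzerodivisor on a differential module $R$. Then $\psi R+fR$ is acyclic. Indeed, $fr=u(\psi r)+\psi\,ur$, so every element is of the form $\psi r$ modulo boundaries. If $u(\psi r)=0$, multiplying by $\psi$ gives $f\psi r=0$, so $\psi r=0$. Applying this successively to the pairs $(\psi_k,f_k)$ shows that $\Gamma_M(V)\to\Gamma(Y,\mathcal V|_Y)$ is a quasi-isomorphism.

*Step 2: filtration of the coefficients.* Let $Z^k$ and $B^k$ be the cycles and boundaries of $u$ in $V^k$. The subspaces
$$\cdots\subset V^{<k}\oplus B^k\subset V^{<k}\oplus Z^k\subset V^{\le k}\oplus B^{k+1}\subset\cdots$$
are stable under $u$ and $K\cap P$. They give a finite filtration of $\mathcal V|_Y$. It suffices to prove that evaluation is a quasi-isomorphism for each quotient. The quotients of the filtration of $V$ are acyclic complexes or the groups $H^k(V,u)$.

For an acyclic quotient, choose a contraction of the fibre at a point of $Y$, and extend it locally to a bundle endomorphism $\eta$. Then $[u,\eta]$ is invertible at that point and null-homotopic. So every stalk is acyclic.

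On $H^k(V,u)$ the group $K\cap P$ acts trivially:

- the $b_i$ act by zero for degree reasons;
- $T$ acts trivially because $c_i=[u,b_i]$;
- the permutations act trivially because $1-s=[u,h_a]$.

The sections for this quotient are thus $\Bbbk[Y]\otimes H^k(V,u)$, and evaluation is a quasi-isomorphism. ∎

We return to the field $\mathbb C$. Let $\mathfrak a\subset\mathbb C[G]$ be the ideal of functions vanishing on $MK$ for every $M\in\mathcal L\setminus\{G\}$. If $G=L$, then $\mathfrak a=\mathbb C[G]$. For an $S\times K$-module $\mathcal E$, put
$$J(\mathcal E)=(\mathfrak a\otimes\mathcal E)^K.$$
Here $K$ acts on $\mathfrak a$ by right translation, and $S$ acts diagonally, by left translation and on $\mathcal E$. By faithfully flat descent along $G\to X$, taking $K$-invariants is exact on $K$-equivariant $\mathbb C[G]$-modules. In particular $J$ is exact.

**Proposition 5.3.** *Suppose $G\ne L$. Let $\mathcal E$ be a directed union of finite-dimensional $S\times K$-modules, each admissible over $K$ with operators $h_a,h_b$ commuting with the factor $S$. Then $J(\mathcal E)$ is an injective $S$-module.*

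*Proof.* First let $\mathcal E=V$ be an admissible $K$-module on which the factor $S$ acts trivially. Then $J(V)$ is the kernel of the first map of (5) for $M=G$.

Let $x\ne0$. Lemmas 5.1 and 5.2 give $M_x\in\mathcal L\setminus\{G\}$ such that $\Gamma_M(V)\to\Gamma_{M\cap M_x}(V)$ is a quasi-isomorphism for every $M$. Namely, take $M_x=C_G(\gamma)$ if this is proper, and $M_x=L$ otherwise.

The terms of (5) are indexed by the subsets of $\mathcal L\setminus\{G\}$. Pair each subset not containing $M_x$ with its union with $\{M_x\}$. This gives a finite filtration of the total complex by cones of quasi-isomorphisms. By Lemma 4.2, the total complex computes $DS_xJ(V)$, which is therefore zero. So $J(V)$ is injective by Lemma 2.3.

Now let $\mathcal E$ be finite-dimensional. Its socle filtration over the factor $S$ is preserved by $K$, $h_a$ and $h_b$. Simple $S$-modules have only scalar endomorphisms. So the layers are sums of modules $U\boxtimes V$, with $U$ simple and $V$ admissible. Each $J(U\boxtimes V)=U\otimes J(V)$ is injective, and hence so is $J(\mathcal E)$. Finally, directed unions of injective $S$-modules are injective. ∎

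## 6. A Mackey theorem

Let $D_i=T\cdot\prod_{k\ne i}SL(E_k)$. For an $S$-module $R$, define the space of relative traces
$$\operatorname{Tr}R=\sum_{i=1}^da_ib_i\,R^{D_i}\subset R^S.$$
The quotient $R^S/\operatorname{Tr}R$ plays the role of the Brauer quotient for finite groups.

Fix $U\in\operatorname{Rep}S$ and an admissible $V$. Write $\Gamma_M=U\otimes\Gamma_M(V)$. Let $J_M\subset\Gamma_M$ consist of the sections vanishing on all $X_{M'}$ with $M'\subsetneq M$.

**Lemma 6.1.** *Let $M\in\mathcal L$.*

(a) *For $D\in\{S,D_1,\dots,D_d\}$, the map $\Gamma_M^D\to(\Gamma_M/J_M)^D$ is surjective.*

(b) *If $M\ne L$, then $J_M^S=a_ib_iJ_M^{D_i}$ for some $i$.*

*Proof.* Use the factorization (3). Let $A_j=\mathbb C[G^j]$, and let $\mathfrak a_j\subset A_j$ be the ideal defined above for $G^j$. Put
$$R_j=U\otimes(\mathfrak a_0\otimes\dots\otimes\mathfrak a_{j-1}\otimes A_j\otimes\dots\otimes A_r\otimes V)^{K\cap M}.$$
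Then $R_0=\Gamma_M$. Every $M'\subsetneq M$ lies in a member of $\mathcal L$ obtained by shrinking one factor of $M$, so $R_{r+1}=J_M$.

(a) It suffices to show that each $R_j^D\to(R_j/R_{j+1})^D$ is surjective, since one can then subtract successive lifts. We may assume $G^j\not\subset L$, as otherwise $R_{j+1}=R_j$.

Write $D=(D\cap G^j)\times D'$ and $K\cap M=K^j\times K'$. Let $B$ be the tensor product of the factors $\mathfrak a_l$ or $A_l$, for $l\ne j$, that occur in $R_j$. Put
$$\mathcal E=(U\otimes B\otimes V)^{D'\times K'}.$$
This is an $S^j\times K^j$-module, with $S^j$ acting on $U$ and $K^j$ on $V$. The operators given by (†) act on $\mathcal E$ through $V$ and commute with the factor $S^j$. None of these actions involves $B$. So they preserve $\mathcal E\cap(U\otimes B_1\otimes V)$ for every finite-dimensional graded subspace $B_1\subset B$. Thus Proposition 5.3 applies to $G^j$ and $\mathcal E$.

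Taking $D'$-invariants in $R_{j+1}\to R_j\to R_j/R_{j+1}$ gives the sequence
$$0\to(\mathfrak a_j\otimes\mathcal E)^{K^j}\to(A_j\otimes\mathcal E)^{K^j}\to(A_j/\mathfrak a_j\otimes\mathcal E)^{K^j}\to0,$$
which is exact by descent. Its first term is injective over $S^j$. So it splits, and remains exact on taking $(D\cap G^j)$-invariants.

(b) Choose $j$ with $G^j\not\subset L$, and $i$ with $SL(E_i)\subset S^j$. Apply the same construction with $D=S$ and $B=\bigotimes_{l\ne j}\mathfrak a_l$. It shows that $J_M^{D'}$ is injective over $S^j$. Its $T$-invariants are therefore free over $\Lambda(\mathfrak s^j_{\bar1})$. In a free module over an exterior algebra, every invariant lies in the image of the product of all generators. Separating the factor $a_ib_i$ from this product proves (b). ∎

**Theorem 6.2.** *For $U\in\operatorname{Rep}S$ and admissible $V$, evaluation at the base point*
$$\operatorname{ev}:(U\otimes\operatorname{Ind}_K^GV)^S\to(U\otimes V)^S$$
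*is surjective, and $\operatorname{ev}^{-1}\big(\operatorname{Tr}(U\otimes V)\big)=\operatorname{Tr}(U\otimes\operatorname{Ind}_K^GV)$.*

*Proof.* List $\mathcal L$ as $L=M_1,\dots,M_q=G$, in an order compatible with inclusion. Call a family $(\phi_j\in\Gamma_{M_j})_{j\le k}$ *compatible* if $\phi_j$ restricts to $\phi_l$ whenever $M_l\subset M_j$.

Let $D$ be as in Lemma 6.1(a). By Lemma 4.2, a compatible $D$-invariant family determines an element of $(\Gamma_{M_{k+1}}/J_{M_{k+1}})^D$. By Lemma 6.1(a), the family extends to index $k+1$. Hence *every compatible $D$-invariant family is the restriction of an element of $\Gamma_G^D$.*

Taking $k=1$ shows that $\operatorname{ev}$ is surjective on $S$-invariants and on $D_i$-invariants. So it maps $\operatorname{Tr}\Gamma_G$ onto $\operatorname{Tr}(U\otimes V)$. It remains to prove that $\ker\operatorname{ev}\subset\operatorname{Tr}\Gamma_G$.

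Suppose that $\phi\in\Gamma_G^S$ vanishes on $X_{M_1},\dots,X_{M_{k-1}}$, with $k\ge2$. By Lemma 6.1(b), its restriction to $X_{M_k}$ is $a_ib_i\psi$ with $\psi\in J_{M_k}^{D_i}$. The compatible family $(0,\dots,0,\psi)$ extends to some $\tilde\psi\in\Gamma_G^{D_i}$. Then $\phi-a_ib_i\tilde\psi$ vanishes on $X_{M_1},\dots,X_{M_k}$. Continuing up to $k=q$ writes $\phi$ as an element of $\operatorname{Tr}\Gamma_G$. ∎

## 7. Proof of Theorem B

**Part (1).** Necessity is Lemma 4.1. Let $V$ be admissible. By Theorem 6.2 with $U=V^*$, the map $\operatorname{Ind}_K^GV\to V$ has an $S$-equivariant section. Averaging over the linearly reductive group $K/S$ makes the section $K$-equivariant. Its image lies in a finite-dimensional $G$-submodule $W$, and $V$ is a summand of $\operatorname{Res}W$.

For the other parts we need an analogue of Higman's criterion.

**Lemma 7.1.** *Let $H=G$ or $K$. A morphism $f:V\to V'$ of $\operatorname{Rep}H$ lies in $\mathcal P_H$ if and only if $f\in\operatorname{Tr}\operatorname{Hom}_{\mathbb C}(V,V')$.*

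*Proof.* The module $\mathbb C[S/D_i]$ is free over $\Lambda(a_i,b_i)$ on one generator $\omega$ with $a_ib_i\omega=1$. For $D_i$-invariant $\psi\in\operatorname{Hom}_{\mathbb C}(V,V')$, the assignment $\omega\mapsto\psi$ factors $a_ib_i\cdot\psi$ through $\mathbb C[S/D_i]\otimes V$. So if $f\in\operatorname{Tr}$, then over $S$ it factors through $\bigoplus_i\operatorname{Ind}_{D_i}^SV$.

Induce to $H$ and use that $S$ is splitting. It follows that $f$ factors through $\bigoplus_i\operatorname{Ind}_{D_i}^HV$. Each $D_i$ is conjugate to $D_d=S_{d-1}\times\mathbb G_m$, so each of these modules is a summand of $\operatorname{Ind}_{S_{d-1}}^HV$. Thus $f\in\mathcal P_H$.

Conversely, by adjunction, any $f\in\mathcal P_H$ factors through the unit $V\to V\otimes\mathbb C[H/S_{d-1}]$. So it suffices to show that $1\in\operatorname{Tr}\mathbb C[H/S_{d-1}]$.

Let $R=\operatorname{End}_{\mathbb C}(\bigoplus_{i\ne0}E_i)$. It is a summand of $\operatorname{Res}\operatorname{End}_{\mathbb C}(E)$, hence admissible. The identity $[e_{12},[e_{21},e_{11}]]=1$ in each $\operatorname{End}(E_i)$ shows that $\mathrm{id}\in\operatorname{Tr}R$. A diagonal matrix coefficient on $E_d$ is an $S_{d-1}$-invariant functional on $R$ taking $\mathrm{id}$ to $1$. It gives a $K$-map $R\to\mathbb C[K/S_{d-1}]$ with $\mathrm{id}\mapsto1$. This settles $H=K$.

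By Theorem 6.2, the constant section $\mathrm{id}$ lies in $\operatorname{Tr}\operatorname{Ind}_K^GR$. Its image in $\mathbb C[G/S_{d-1}]$ is $1$, which settles $H=G$. ∎

**Part (2).** By Lemmas 4.1 and 7.1, the functor is well defined and faithful.

For fullness, let $W,W'\in\operatorname{Rep}G$, put $R=\operatorname{Hom}_{\mathbb C}(W,W')$, and let $f\in R^K$ be even. Let $\hat f\in(R\otimes\mathbb C[X])^G$ be the function $gK\mapsto g\cdot f$. Then $\hat f-f\otimes1$ is $S$-invariant and vanishes at the base point. By Theorem 6.2 with $U=R$ and $V=\mathbb C$, it lies in $\operatorname{Tr}(R\otimes\mathbb C[X])$. Hence the $G$-map $\tilde f=(1\otimes\int)\hat f$ satisfies
$$\tilde f-f\in\operatorname{Tr}R.\tag{6}$$
This proves fullness.

Let $V$ be indecomposable, admissible and not $S_{d-1}$-projective. By part (1), $\operatorname{Res}W=V\oplus V'$ for some indecomposable $W$. By full faithfulness, $\operatorname{Res}W$ has a local endomorphism ring in the quotient category. So $V'$ is zero there. This proves essential surjectivity.

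**Part (3).** In each quotient, the objects that become zero are the $S_{d-1}$-projective ones. The other indecomposables keep local endomorphism rings and stay pairwise nonisomorphic. So part (2) gives the bijection and the decomposition of $\operatorname{Res}W$.

Let $e\in\operatorname{End}_K(W)$ be the projection onto $V$. The map $\tilde e$ is the composite
$$W\to\operatorname{Ind}_K^GW\xrightarrow{\operatorname{Ind}e}\operatorname{Ind}_K^GW\xrightarrow{1\otimes\int}W,$$
so it factors through $\operatorname{Ind}_K^GV$. By (6), $\tilde e-1$ lies in the proper ideal $\mathcal P_G(W,W)$ of the local ring $\operatorname{End}_G(W)$. Thus $\tilde e$ is invertible, and $W$ is a summand of $\operatorname{Ind}_K^GV$.

**Part (4).** The supertrace vanishes on supercommutators. By Lemma 7.1, the ideals $\mathcal P_G$ and $\mathcal P_K$ therefore consist of negligible morphisms. So $S_{d-1}$-projective modules vanish in the semisimplifications. Part (3) now gives $\overline{\operatorname{Res}}\,W\cong V$ and $\operatorname{sdim}W=\operatorname{sdim}V$. ∎

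**Remark 7.2.** Let $G=OSp(m|2n)$, $G^+=SOSp(m|2n)$ and $K^+=K\cap G^+$. Call $V\in\operatorname{Rep}K^+$ admissible if $\operatorname{Ind}_{K^+}^KV$ is admissible. Then Theorem B holds for $(G^+,K^+)$.

Indeed, $G=G^+K$, so $\operatorname{Ind}_{K^+}^K\operatorname{Res}W=\operatorname{Res}\operatorname{Ind}_{G^+}^GW$. Hence summands of restrictions are admissible. Also $G^+/K^+=G/K$, and $V$ is a $K^+$-summand of $\operatorname{Ind}_{K^+}^KV$. So Theorem 6.2 holds for $(G^+,K^+)$, and the arguments of this section apply unchanged.

## 8. Support does not detect relative projectivity

Question 1 of [ESS, §4.4] asks whether a $G$-module $W$ must be $S_k$-projective if $DS_xW=0$ for all homological $x$ of rank greater than $k$. For $GL(2|2)$, the elements of rank two are the conjugates of $x_1+x_2$ with $0\ne x_i\in\mathfrak{sl}(E_i)_{\bar1}$.

**Corollary 8.1.** *There is an indecomposable $W\in\operatorname{Rep}GL(2|2)$ that is not $S_1$-projective, although $DS_xW=0$ for all $x$ of rank two.*

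*Proof.* The adjoint module $Q=\mathfrak{gl}(E_1)$ is free of rank one over $\Lambda(a_1,b_1)$. The operator $\nu=a_1b_1$ on it is a $GL(E_1)$-endomorphism. Let $\theta$ be an odd variable with the weight of $a_2$. Make $U=Q\otimes\Lambda(\theta)$ an $L$-module by setting $a_2=\nu\otimes\theta$ and $b_2=0$.

Over $S$, the module $U$ is an extension of two copies of $Q$, up to parity. So it is acyclic for $x_1+x_2$ whenever $x_1\ne0$. Hence $V=\operatorname{Ind}_L^KU$ is acyclic for all $x\in\mathfrak s_{\bar1}$ of rank two. The $(-1)$-eigenspace of $s$ on $V$ is isomorphic to $U$ as a module over $a_1+a_2$ and $b_1+b_2$. It is acyclic for both, so $V$ is admissible.

Suppose that $V$ is $S_1$-projective. Since $b_2=0$ on $U$, Lemma 7.1 gives $\mathrm{id}_U=[a_1,[b_1,\psi]]$ for an even operator $\psi$ commuting with $a_2$. Let $v=\mathrm{id}_{E_1}\otimes1$, which is killed by $a_1,b_1,a_2$. Applying the identity to $v$ gives $v=\nu\psi v$. Then
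$$0=\psi a_2v=a_2\psi v=\mathrm{id}_{E_1}\otimes\theta\ne0,$$
a contradiction.

So some indecomposable summand $V_1$ of $V$ is not $S_1$-projective. Let $W$ be its Green correspondent. For $x\in\mathfrak s_{\bar1}$ of rank two, $\operatorname{Tr}R\subset xR$ for every $S$-module $R$. Hence $S_1$-projective modules are acyclic for $x$, and $DS_xW=DS_xV_1=0$. ∎
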